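\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\X}{\mathsf X}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\Sp}{\mathsf S}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\T}[1]{\mathbb T^d_{#1}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{From one kernel to all kernels: a short local proof of the variance transfer principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

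\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} Lachi\`eze-Rey proved that a fluctuation bound with exponent $\alpha$ for the dilates of one non-negative kernel implies a bound with exponent $\min(\alpha,1)$ for the locally averaged number variance, with a logarithm at $\alpha=1$. We give a self-contained proof of this theorem in less than two pages. A one-line recursion expands the target kernel over dilates of the given kernel while keeping all supports bounded, and the estimate then follows from Cauchy--Schwarz and Plancherel. The proof needs no periodic model, no spectral measure and no boundary estimate. It also removes the restriction to scales below $N^{1/(d(d+2))}$, and allows an averaging window as small as the scale of the kernel.
\end{quote}

{\bf keywords:} point processes, hyperuniformity, linear statistics, number variance.\\

{\bf MSC classification:} 60G55 (Point processes), 60G57 (Random measures), 42B25 (Maximal functions, Littlewood--Paley theory)

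\tableofcontents

\section{Introduction}

A system $\X_N$ of about $N$ random particles in $\R^d$, with unit density in a domain $\Sigma$, is usually observed through its linear statistics
\[
\X_N(f_R)=\sum_{x\in\X_N}f(x/R),\qquad f_R:=f(\cdot/R).
\]
The function $f$ is the \emph{kernel} and $R$ is the \emph{scale}. If $f$ is the indicator of a ball, the statistic counts particles and its variance is the \emph{number variance}. For Poisson points, the variance equals $R^d\int|f|^2$ as long as $f_R$ is supported in $\Sigma$, so the regularity of $f$ plays no role.

\subsection{Hyperuniformity}

Following Torquato and Stillinger \cite{TS}, one calls a system \emph{hyperuniform} when its number variance is $o(R^d)$; see the surveys \cite{Tor,GL,survey}. For such systems regularity does matter. Smooth statistics may have variance $O(R^{d-\alpha})$ with $\alpha>1$, whereas Beck's bound \cite{Beck} prevents the number variance of a stationary point process from being $o(R^{d-1})$. Under stationarity, both rates can be read from the mass of the spectral measure near the origin \cite{BH,survey}. Finite systems are rarely stationary, and this tool is then not directly available.

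\subsection{The transfer principle}

The main result of \cite{LR}, Theorem 2.1 there, handles non-stationary systems. Its hypothesis is that, for one kernel $f\ge0$, the translates of $f_R$ in the bulk have mean square fluctuations $O(R^{d-\alpha})$ around Lebesgue measure, for $1\le R\le N^b$. Its conclusion is that every bounded, compactly supported kernel $\varphi$ with $\hat\varphi(\xi)=O(\|\xi\|^{-(d+\gamma)/2})$ has variance at most of order
\[
V_{\alpha,\gamma}(R):=R^{d-\min(\alpha,\gamma)}\ln(2+R)^{\mathbf 1\{\alpha=\gamma\}},
\]
on average over the translates of $\varphi_R$ in a window. Ball indicators correspond to $\gamma=1$.

We give a short proof of this theorem, including its second part, where the hypothesis is only known for $R\ge N^\varepsilon$. The proof yields more than the original statement:
\begin{itemize}
\item In \cite{LR} the window has side at least $R^{d+2}$, which forces $b<1/(d(d+2))$. Here a window of side $R$ is enough, and the conclusion holds on the whole range of scales of the hypothesis.
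\item Every $\gamma>0$ is allowed, instead of $\gamma\le1$.
\item The bound controls the mean square distance to Lebesgue measure, hence the bias as well as the variance.
\end{itemize}

\subsection{Applications to random matrices and Gibbs measures}

Smooth statistics were estimated in \cite{BBNY,Ser} for Coulomb gases, and in \cite{CES} for the eigenvalues of matrices with i.i.d.\ complex entries. Hyperuniformity over a fixed disk, with non-optimal rates, is due respectively to Lebl\'e \cite{Leb} and to Cipolloni, Erd\H os and Kolupaiev \cite{CEK}.

The hypothesis of the transfer principle is derived from \cite{Ser,CES} in \cite[Sections 3 and 4.3]{LR}. It holds with $\alpha=2$ for the 2D Coulomb gas, with $\alpha=1$ for the 3D Coulomb gas, and with $\alpha=2$ at scales $R\ge N^\varepsilon$ for the eigenvalues. These derivations cover every $b<1/d$, and we do not repeat them. Taking them as input, Theorem \ref{thm:all} gives averaged number variances $O(R)$, $O(R^2\ln(2+R))$ and $O(N^{3\varepsilon}R)$ respectively, up to $R=N^b$ for every $b<1/d$. The ranges in \cite{LR} are $b<1/8$ in the plane and $b<1/15$ in space.

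\subsection{Proof ideas and plan}

The only earlier proof we know is that of \cite{LR}. It constructs the spectral measure of a stationary random measure on a torus, shows that this measure is translation bounded, and deduces a periodic transfer principle. It then cuts a cube out of $\X_N$, glues it into a torus and shifts it at random. The variances of the two models are compared in both directions, and the intensity of the new one is estimated and corrected. Errors along the cut are responsible for the loss of scales.

We leave the process unchanged and decompose the kernel. We subtract from $\varphi$ its smoothing by $f$ at scale $1$, then subtract from the residual its smoothing at scale $1/2$, and so on. Since $\sum 2^{-j}<\infty$, all pieces are supported in a fixed ball, so there is no boundary error. The Fourier transform of the residual is an explicit product of factors in $[0,1]$, which is estimated directly. This gives a deterministic inequality (Lemma \ref{lm:local}), and the theorem follows by taking expectations.

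Several ideas are borrowed. That the kernel at scale $r$ controls frequencies up to $1/r$, and that positivity takes over below the smallest available scale, is already the basis of \cite{LR}. Controlling a negative Sobolev or Besov norm locally through the dilates of one smooth test function is classical: see Rychkov's local reproducing formula \cite{Ry}, and the work of Caravenna--Zambotti \cite{CZ} and Broux--Lee \cite{BL}. Lemma \ref{lm:local} is an inequality of this type. The recursion that proves it is the multilevel residual correction of approximation theory \cite{FI}, whose convolution form was analysed by Hubbert and Levesley \cite{HL}. It spares us the construction of kernels with vanishing moments, and requires no regularity of $f$. Dyadic decompositions of rough kernels are also familiar for one-dimensional spectra and log-gases \cite{SW,CL}. No result from these papers is used in the proofs.

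Section \ref{sec:main} contains the statements. The complete proof of the main theorem occupies Sections \ref{sec:lemma} and \ref{sec:proof}. Section \ref{sec:proof-asymp} and the appendix treat the infinite volume and periodic versions, which that proof does not need.

\section{Transfer principle for particle systems}\label{sec:main}

We follow the notation of \cite{LR}. Let $\X_N$ be a locally finite random set in $\R^d$, identified with its counting measure, and let $\Sigma=N^{1/d}\Sigma_0$ for a fixed $\Sigma_0\subset\R^d$. With $\Leb$ the Lebesgue measure, write $\overline{\X}=\X-\Leb$ for any random measure $\X$. Balls are closed and $B_r=B(0,r)$. Put
\[
\tau_xf=f(\cdot-x),\qquad \T{L}=[-L/2,L/2)^d,\qquad \Sigma^r=\{x:\ x+\T{2r}\subset\Sigma\}.
\]
The bounded Borel functions with compact support in $A$ form the class $\B_c(A)$. For $\gamma>0$, the class $\F_\gamma(A)$ consists of the $\varphi\in\B_c(A)$ such that
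\[
N_\gamma(\varphi):=\sup_{\xi}\,(1+\|\xi\|)^{(d+\gamma)/2}|\hat\varphi(\xi)|<\infty,
\qquad\text{where }\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)\,dx.
\]

\subsection{Non-asymptotic result}

Fix $d\ge1$, $\alpha\ge0$, and a non-negative $f\in\B_c(B_1)$ with $\int f>0$. This includes the non-degenerate kernels of \cite{LR}. The hypothesis on a random measure $\X$ at scale $r$ is
\begin{equation}\label{eq:H}
\sup_{x\in\Sigma^r}\E\big[\,\overline{\X}(\tau_xf_r)^2\big]\le C_f\,r^{d-\alpha}.
\end{equation}

\begin{theorem}[Lachi\`eze-Rey {\cite[Theorem 2.1]{LR}}]\label{thm:LR}
Let $b,\delta>0$ satisfy $b(d+2)+\delta<1/d$, and let $\gamma\in(0,1]$ and $\varphi\in\F_\gamma(B_1)$. Let $N^b\ge3$ and $L=N^{1/d-\delta}$.
\begin{itemize}
\item[(i)] If $\X_N$ satisfies \eqref{eq:H} for all $r\in[1,N^b]$, then for all $R\in[1,N^b]$,
\begin{equation}\label{eq:LR}
\sup_{x\in\Sigma^{2L}}\frac1{L^d}\int_{x+\T{L}}\Var\big(\X_N(\tau_y\varphi_R)\big)\,dy\le C\,V_{\alpha,\gamma}(R).
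\end{equation}
\item[(ii)] Let $0<\varepsilon<\gamma^2$ and $q=2d+(1\vee(\gamma-d))$. If $\X_N$ satisfies \eqref{eq:H} for all $r\in[N^\varepsilon,N^b]$, then \eqref{eq:LR} holds for all $R\in[N^{q\sqrt\varepsilon},N^b]$, with right-hand side $C_\varepsilon V_{\alpha,\gamma-\sqrt\varepsilon}(R)$.
\end{itemize}
The constants $C$ and $C_\varepsilon$ do not depend on $N$ or $R$.
\end{theorem}

The average in \eqref{eq:LR} is written $\overline{\Var}^{\,\varepsilon_N}$ in \cite{LR}, with $\varepsilon_N=N^{-\delta}$. The condition $N^b\ge3$ says that the threshold $R_f^\circ$ of \cite{LR} can be taken equal to $3$. Some threshold is needed in (ii) as well, and the proof in \cite{LR} assumes one: for $N=1$ and an off-centre $f$, the hypothesis need not see all the particles counted in the conclusion.

Both parts are special cases of the following statement, in which $N$ does not appear.

\begin{theorem}[All scales]\label{thm:all}
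Let $\X$ be a non-negative random Radon measure on $\R^d$, let $\Sigma\subset\R^d$, and let $1\le\rho\le R\le L$. Assume \eqref{eq:H} for all $r\in[\rho,R]$. Then for $\gamma>0$, $\varphi\in\F_\gamma(B_1)$ and $x\in\Sigma^{L/2+9R}$,
\begin{equation}\label{eq:all}
\frac1{L^d}\int_{x+\T{L}}\E\big[\,|\overline{\X}(\tau_y\varphi_R)|^2\big]\,dy
\le C\,N_\gamma(\varphi)^2\Big(V_{\alpha,\gamma}(R)+\rho^{d+\gamma}R^{d-\gamma}\Big),
\end{equation}
where $C$ depends only on $d,\alpha,\gamma,f,C_f$.
\end{theorem}

\begin{remark}[The average cannot be dropped from Theorem \ref{thm:all}]
Let $d=2$ and let $f$ be Lipschitz. Take $A_-=B_R\setminus B_{R-1}$, and the annulus $A_+=B_{R'}\setminus B_R$ of the same area. Let $\X$ have density $1\pm(1_{A_-}-1_{A_+})$, with a uniform random sign. The increasing radial area-preserving map from $A_-$ to $A_+$ moves points by at most $2$. Hence for all $x$ and all $r\ge1$,
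\[
|\overline{\X}(\tau_xf_r)|\le 2\,\mathrm{Lip}(f)\,r^{-1}\,\mathscr L^2\big(A_-\cap B(x,r+2)\big)=O(1).
\]
So \eqref{eq:H} holds with $\alpha=2$, uniformly in $R$. Yet $\Var(\X(B_R))=\pi^2(2R-1)^2$, while $V_{2,1}(R)=R$.
\end{remark}

\subsection{Asymptotic result}

The next statement contains \cite[Theorem 2.2]{LR}, where $L\ge R^{d+2+\min(\alpha,\gamma)}$ and $\varphi$ is assumed continuous almost everywhere.

\begin{corollary}\label{cor:asymp}
Assume that $\X_N$ satisfies \eqref{eq:H} for all $r\in[1,R_N]$, where $R_N\to\infty$. Let $x_N\in\Sigma$ with $\mathrm{dist}(x_N,\partial\Sigma)\to\infty$, and let $\PP$ be a limit in law, for the vague topology, of a subsequence of the shifted configurations $\X_N-x_N$. Then for $\gamma>0$ and $\varphi\in\F_\gamma(\R^d)$ there is $C$ such that
\[
\sup_{x\in\R^d}\frac1{L^d}\int_{x+\T{L}}\Var\big(\PP(\tau_y\varphi_R)\big)\,dy\le C\,V_{\alpha,\gamma}(R),\qquad 1\le R\le L.
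\]
In particular, $\Var(\PP(\varphi_R))\le C\,V_{\alpha,\gamma}(R)$ if $\PP$ is stationary.
\end{corollary}

\subsection{Periodic systems}

Let $\M$ be a non-negative random measure on the torus of side $\lambda$, viewed as a $\lambda\mathbb Z^d$-periodic measure on $\R^d$. Assume that it is weakly stationary with unit intensity: $\E\M=\Leb$, and $\E[\M\otimes\M]$ is locally finite and invariant under simultaneous translation of both variables. For $\X=\M$ the integrand in \eqref{eq:all} is constant, so Theorem \ref{thm:all} with $\Sigma=\R^d$ bounds $\Var(\M(\varphi_R))$ itself.

The periodic theorem on which \cite{LR} rests allows a general rate and has constants independent of $f$. We do not use it, but we record it for completeness, with a condensed version of its proof in Appendix \ref{app}. The spectral measure $\Sp$ of $\M$ gives mass $\lambda^{-2d}\Var\big(\int_{\T{\lambda}}e^{i\xi\cdot y}\,\M(dy)\big)$ to each $\xi\in2\pi\lambda^{-1}\mathbb Z^d$.

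\begin{theorem}[{\cite[Theorem 5.1]{LR}}]\label{thm:per}
Let $f\in\B_c(\R^d)$ be non-negative, with $\int f=1$ and $|\hat f|^2\ge1/2$ on $B_1$. Assume $\Var(\M(f_r))\le r^d\zeta(r)$ for all $r\in[1,R_0]$, with $\zeta$ measurable. Then for $R\in[1,R_0]$ we have $\Sp(B_{1/R})\le2R^{-d}\zeta(R)$ and, for $\gamma>0$ and $\varphi\in\F_\gamma(\R^d)$,
\[
\Var(\M(\varphi_R))\le2N_\gamma(\varphi)^2R^{d-\gamma}\Big(c_{d,\gamma}(1+\zeta(1))+(d+\gamma)\int_1^R\zeta(r)\,r^{\gamma-1}\,dr\Big).
\]
\end{theorem}

The bound in \cite{LR} has the further non-negative term $2N_\gamma(\varphi)^2R^d\zeta(R)$.

\section{Local decomposition and general transfer principle}

For a signed Radon measure $\mu$, write $\mu*g(x)=\int g(x-y)\,\mu(dy)$. If $g$ is supported in $B_s$, the values of $\mu*g$ on a set $A$ only involve the restriction of $\mu$ to $A+B_s$. Young's inequality therefore gives
\begin{equation}\label{eq:young}
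\|\mu*g\|_{L^2(A)}\le|\mu|(A+B_s)\,\|g\|_2 .
\end{equation}

\subsection{General transfer principle}\label{sec:lemma}

\begin{lemma}\label{lm:local}
Let $f\in\B_c(B_1)$ be a probability density, $\gamma>0$ and $\varphi\in\F_\gamma(B_1)$. Let $R>0$ and $r_j=2^{-j}R$. For every signed Radon measure $\mu$ and every cube $A$,
\[
\|\mu*\varphi_R\|_{L^2(A)}^2\le c_{d,\gamma}\,N_\gamma(\varphi)^2\sum_{j\ge0}(R/r_j)^{d-\gamma}\,\|\mu*f_{r_j}\|_{L^2(A+B_{5R})}^2 .
\]
\end{lemma}

\begin{proof}
By dilation and homogeneity, assume $R=1$ and $N_\gamma(\varphi)=1$. Put $p=d+\gamma$. Consider the probability densities $k_j=2^{jd}f(2^j\cdot)$ and $\tilde k_j=k_j(-\,\cdot)$, and define
\[
e_0=\varphi,\qquad g_j=\tilde k_j*e_j,\qquad e_{j+1}=e_j-k_j*g_j .
\]
Step $j$ increases the radius of the support by at most $2\cdot2^{-j}$, so all the $e_j$ and $g_j$ are supported in $B_5$. Moreover,
\[
\varphi=\sum_{j<J}k_j*g_j+e_J,\qquad
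\hat e_j(\xi)=\hat\varphi(\xi)\prod_{i<j}\big(1-|\hat f(2^{-i}\xi)|^2\big),\qquad
|\hat g_j|\le|\hat e_j| .
\]

The factors of the product lie in $[0,1]$. If $Y,Y'$ are independent with density $f$, then
\[
1-|\hat f(\eta)|^2=\E\big[1-\cos(\eta\cdot(Y-Y'))\big]\le\Var(\eta\cdot Y)\le\|\eta\|^2 .
\]
Given $\xi$, let $\ell\ge0$ be the least integer with $\|\xi\|\le2^\ell$. For $i\ge0$ the factor of index $\ell+i$ is at most $4^{-i}$, so $|\hat e_{\ell+n}(\xi)|\le2^{-n(n-1)}|\hat\varphi(\xi)|$ for $n\ge0$. Also $2^\ell\le2(1+\|\xi\|)$, so $2^{\ell p}|\hat\varphi(\xi)|^2\le2^p$. Writing $j=\ell+n$, we obtain for every $\xi$
\begin{equation}\label{eq:key}
\sum_{j\ge0}2^{jp}|\hat e_j(\xi)|^2\le2^p\Big(\sum_{n<0}2^{np}+\sum_{n\ge0}2^{np}4^{-n(n-1)}\Big)=:c_{d,\gamma}<\infty .
\end{equation}
In particular $\hat e_J\to0$ pointwise. Since $|\hat e_J|\le|\hat\varphi|\in L^2$, it follows that $\|e_J\|_2\to0$, and $\mu*e_J\to0$ in $L^2(A)$ by \eqref{eq:young}.

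Let $u_j=(\mu*k_j)1_{A+B_5}$. As $g_j$ is supported in $B_5$,
\[
\mu*\varphi=\sum_{j<J}g_j*u_j+\mu*e_J\qquad\text{on }A.
\]
By Cauchy--Schwarz and \eqref{eq:key}, $|\sum_{j<J}\hat g_j\hat u_j|^2\le c_{d,\gamma}\sum_j2^{-jp}|\hat u_j|^2$ at each frequency. Plancherel's identity then gives
\[
\Big\|\sum_{j<J}g_j*u_j\Big\|_2^2\le c_{d,\gamma}\sum_{j\ge0}2^{-jp}\|u_j\|_2^2
=c_{d,\gamma}\sum_{j\ge0}2^{j(d-\gamma)}\|\mu*f_{r_j}\|_{L^2(A+B_5)}^2 .
\]
Let $J\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:all} and \ref{thm:LR} (non-asymptotic)}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Normalise $\int f=1$ and $N_\gamma(\varphi)=1$, and let $\mu=\overline{\X}$. After replacing $f$ and $\varphi$ by their reflections, the statistics in \eqref{eq:H} and \eqref{eq:all} read $\mu*f_r(x)$ and $\mu*\varphi_R(y)$. Let $A=x+\T{L}$ and $A'=A+B_{5R}$. The assumption on $x$ means that $x+\T{L+18R}\subset\Sigma$, hence $A'+B_{3R}\subset\Sigma^r$ for all $r\le R$. We estimate
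\[
I(r):=L^{-d}\,\E\|\mu*f_r\|_{L^2(A')}^2 .
\]

For $\rho\le r\le R$, integrating \eqref{eq:H} over $A'$ gives $I(r)\le Cr^{d-\alpha}$.

For $r<\rho$ we use the non-negative measure $\nu=\X+\Leb\ge|\mu|$. Let $y\in A'$. The function $f_\rho\ge0$ has integral $\rho^d$ and support in $B_\rho$, so
\[
\rho^d\,\nu(B(y,2\rho))\le\int_{B(y,3\rho)}\nu*f_\rho(z)\,dz=\int_{B(y,3\rho)}\big(\mu*f_\rho(z)+2\rho^d\big)\,dz .
\]
By \eqref{eq:H} at scale $\rho$, the last integrand has second moment at most $C\rho^{2d}$. Hence $\E[\nu(B(y,2\rho))^2]\le C\rho^{2d}$, and \eqref{eq:young} gives
\[
\E\|\mu*f_r\|_{L^2(B(y,\rho))}^2\le C\rho^{2d}\,\|f_r\|_2^2\le C\rho^{2d}r^d .
\]
Covering $A'$ by $C(L/\rho)^d$ such balls, we get $I(r)\le C\rho^dr^d$.

Now take expectations in Lemma \ref{lm:local}. The left-hand side of \eqref{eq:all} is at most
\[
C\sum_{j\ge0}(R/r_j)^{d-\gamma}I(r_j)\le CR^{d-\gamma}\Big(\sum_{j:\,r_j\ge\rho}r_j^{\gamma-\alpha}+\rho^d\sum_{j:\,r_j<\rho}r_j^\gamma\Big).
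\]
Since $\rho\ge1$, the first sum is $O(R^{\gamma-\alpha})$, $O(\ln(2+R))$ or $O(1)$, according as $\alpha<\gamma$, $\alpha=\gamma$ or $\alpha>\gamma$. The second sum is $O(\rho^\gamma)$. This is \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
We have $L\ge N^{3b}\ge9R$, so $\Sigma^{2L}\subset\Sigma^{L/2+9R}$. A variance is at most the mean square distance to any constant, so the left-hand side of \eqref{eq:LR} is bounded by Theorem \ref{thm:all}.

For (i), take $\rho=1$ and note that $R^{d-\gamma}\le V_{\alpha,\gamma}(R)$.

For (ii), take $\rho=N^\varepsilon\le R$. Since $d+\gamma\le q$, we have $\rho^{d+\gamma}\le N^{q\varepsilon}\le R^{\sqrt\varepsilon}$. Both $V_{\alpha,\gamma}(R)$ and $R^{d-\gamma+\sqrt\varepsilon}$ are at most $C_\varepsilon V_{\alpha,\gamma-\sqrt\varepsilon}(R)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:asymp} (asymptotic)}\label{sec:proof-asymp}

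We pass to the limit in the hypothesis. Normalise $\int f=1$. The kernel $F=f*f$ is continuous, non-negative and supported in $B_2$, and
\[
\tau_xF_r=\int r^{-d}f_r(z)\,\tau_{x+z}f_r\,dz .
\]
For fixed $x\in\R^d$ and $r\ge1$, Jensen's inequality and \eqref{eq:H} give $\E[\overline{\X_N}(\tau_{x_N+x}F_r)^2]\le C_fr^{d-\alpha}$ for large $N$. Second moments are lower semicontinuous under convergence in law, so $\E[\overline{\PP}(\tau_xF_r)^2]\le C_fr^{d-\alpha}$. Thus $\PP$ satisfies \eqref{eq:H} at all scales $r\ge2$, with $\Sigma=\R^d$, the kernel $F_{1/2}\in\B_c(B_1)$ and a new constant.

Write $\varphi=\psi_K$ with $K\ge2$ and $\psi\in\F_\gamma(B_1)$. Apply Theorem \ref{thm:all} to $\psi$, with $(2,KR,KL)$ in place of $(\rho,R,L)$. The result follows from $\T{L}\subset\T{KL}$ and $V_{\alpha,\gamma}(KR)\le C_KV_{\alpha,\gamma}(R)$. \qed

\appendix
\section{Proof of Theorem \ref{thm:per} (periodic case)}\label{app}

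The argument is that of \cite[Section 5.3]{LR}, with Parseval's identity replacing the construction of $\Sp$ through Bochner's theorem.

For $g\in\B_c(\R^d)$, the periodic function $x\mapsto\overline{\M}(\tau_xg)$ has Fourier coefficients $\lambda^{-d}\hat g(\xi)\int_{\T{\lambda}}e^{i\xi\cdot y}\,\overline{\M}(dy)$ in the basis $e^{-i\xi\cdot x}$. Apply Parseval's identity and take expectations. By weak stationarity,
\[
\Var(\M(g))=\int|\hat g|^2\,d\Sp .
\]
The choice $g=f_r$ gives $\Sp(B_{1/r})\le2r^{-d}\zeta(r)$ for $r\in[1,R_0]$. The choice $g(y)=e^{i\eta\cdot y}f(y)$ gives, because $|\M(g)|\le\M(f)$,
\[
\Sp(B(\eta,1))\le2\,\E[\M(f)^2]\le2(1+\zeta(1)),\qquad\eta\in\R^d .
\]
Let $p=d+\gamma>d$. Covering $\R^d$ by unit balls centred on a lattice, we obtain $\int\min(1,\|\xi\|^{-p})\,d\Sp\le2c_{d,\gamma}(1+\zeta(1))$. It remains to integrate against $\Sp$ the pointwise bound
\[
\frac{|\widehat{\varphi_R}(\xi)|^2}{N_\gamma(\varphi)^2R^{d-\gamma}}\le\min(R,\|\xi\|^{-1})^p
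=\min(1,\|\xi\|^{-p})+p\int_1^Rr^{p-1}\,1_{B_{1/r}}(\xi)\,dr .
\]
This gives the stated inequality. \qed

\phantomsection
\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BBNY} R.~Bauerschmidt, P.~Bourgade, M.~Nikula, and H.-T. Yau. The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem. \emph{Adv. Theor. Math. Phys.}, 23, 2019.

\bibitem{Beck} J.~Beck. Irregularities of distribution. I. \emph{Acta Math.}, 159, 1987.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick. Hyperuniformity and non-hyperuniformity of quasicrystals. \emph{Math. Ann.}, 389, 2024.

\bibitem{BL} L.~Broux and D.~Lee. Besov reconstruction. arXiv:2106.12528.

\bibitem{CZ} F.~Caravenna and L.~Zambotti. Hairer's reconstruction theorem without regularity structures. \emph{EMS Surv. Math. Sci.}, 7, 2020.

\bibitem{CL} S.~Chabredier and T.~Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of Sine-beta. arXiv:2611.19271.

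\bibitem{CEK} G.~Cipolloni, L.~Erd\H os, and O.~Kolupaiev. The eigenvalues of i.i.d.\ matrices are hyperuniform. arXiv:2602.17628.

\bibitem{CES} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Mesoscopic central limit theorem for non-Hermitian random matrices. \emph{Probab. Theory Related Fields}, 188, 2024.

\bibitem{FI} M.~S. Floater and A.~Iske. Multistep scattered data interpolation using compactly supported radial basis functions. \emph{J. Comput. Appl. Math.}, 73, 1996.

\bibitem{GL} S.~Ghosh and J.~L. Lebowitz. Fluctuations, large deviations and rigidity in hyperuniform systems: a brief survey. \emph{Indian J. Pure Appl. Math.}, 48, 2017.

\bibitem{HL} S.~Hubbert and J.~Levesley. Convergence of multilevel stationary Gaussian convolution. arXiv:1711.10803.

\bibitem{survey} R.~Lachi\`eze-Rey. Hyperuniform random measures, transport and rigidity. arXiv:2510.18392.

\bibitem{LR} R.~Lachi\`eze-Rey. From smooth to discontinuous kernels: a variance transfer principle for hyperuniform processes. arXiv:2606.22940.

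\bibitem{Leb} T.~Lebl\'e. The two-dimensional one-component plasma is hyperuniform. arXiv:2104.05109.

\bibitem{Ry} V.~S. Rychkov. Littlewood--Paley theory and function spaces with $A_p^{\mathrm{loc}}$ weights. \emph{Math. Nachr.}, 224, 2001.

\bibitem{Ser} S.~Serfaty. Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.

\bibitem{SW} P.~Sosoe and P.~Wong. Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices. \emph{Adv. Math.}, 249, 2013.

\bibitem{Tor} S.~Torquato. Hyperuniform states of matter. \emph{Phys. Rep.}, 745, 2018.

\bibitem{TS} S.~Torquato and F.~H. Stillinger. Local density fluctuations, hyperuniformity, and order metrics. \emph{Phys. Rev. E}, 68:041113, 2003.

\end{thebibliography}

\end{document}
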